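\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the discrete spectrum of a two-dimensional Schr\"odinger operator under iterated Moutard transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The change of the number of negative eigenvalues and of the kernel of a two-dimensional Schr\"odinger operator under $2m$ Moutard transformations with growing seeds is computed exactly. The initial potential is any fast decaying one, and the intermediate potentials may be singular. The number of negative eigenvalues increases by $2\mu-m$, where $\mu$ is a Chern number, and the space of bounded zero energy solutions gains $2m$ dimensions. The result applies to every nonsingular potential generated from zero by harmonic polynomials. In particular, it proves the numerical conclusions of Adilkhanov and Taimanov and, for growing seeds, their conjecture. The behaviour of all eigenvalues at the Taimanov--Tsarev blowup of the Novikov--Veselov equation is also found.
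\end{abstract}

\section{Introduction}

The subject of this paper is the effect of the Moutard transformation on the discrete spectrum of the operator
$$
H=-\Delta+u(x,y).
$$
We write $z=x+iy=re^{i\theta}$ and call a potential {\sl fast decaying} if it is real, smooth and $O(r^{-2-\varepsilon})$ for some $\varepsilon>0$. The number of negative eigenvalues of $H$, with multiplicities, is then finite and is denoted by $N(u)$.

In dimension one the Darboux transformation intertwines two operators at all energies. Its effect on the spectrum is therefore explicit, and the Krein--Adler theorem \cite{Krein,Adler} tells which iterations are nonsingular. The Moutard transformation acts on solutions of $H\psi=0$ only, and gives no formula for eigenfunctions of negative energy.

Taimanov and Tsarev \cite{TT1,TT2} applied it twice to $u=0$. They obtained fast decaying rational potentials with nontrivial kernel and a blowing up solution of the Novikov--Veselov (NV) equation. Adilkhanov and Taimanov \cite{AT} studied these examples numerically. For two stationary potentials they found three and five negative eigenvalues and a two-dimensional kernel. For the blowing up solution their computation lost accuracy before the critical time. They conjectured that a Moutard transformation respecting the classes of potentials and eigenfunctions changes $\dim\ker H$ by one, and that no bound of this kind holds for $N(u)$.

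The closest rigorous results are of two types. The first concerns the potentials $-8|f'|^2/(1+|f|^2)^2$, with $f(z)$ rational of degree $n$, which arise for minimal surfaces. For them $N=2n-1$ generically \cite{MR,EK}, and Chen, Huang and Xu \cite{CHX} recently proved that $N$ plus half the dimension of the space of bounded solutions is always $2n+\frac12$. The two stationary examples of \cite{AT} have this special form, but a general Moutard potential, for instance the blowing up one, does not. The second is due to Chen, Long and Zhang \cite{CLZ}. They showed that on the sphere a nonsingular double Moutard deformation with seeds in the kernel preserves the negative index and the nullity. By letting it degenerate at a common zero of order $n$ of the seeds they obtained the lower bound $2n-1$ for the index.

Here we treat transformations that do change the spectrum:

\begin{itemize}
\item
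for any $2m$-fold transformation $u\to\widetilde u$ with growing seeds between fast decaying potentials we prove that
$$
N(\widetilde u)=N(u)+2\mu-m,
$$
where $\mu$ is a Chern number, and we find the change of the kernel (Theorems \ref{t-index} and \ref{t-kernel}). For $m=1$ the number $\mu$ is the order of growth of the seeds;

\item
we prove an analogue of the Krein--Adler theorem, by which these formulas cover all nonsingular potentials generated from $u=0$ by harmonic polynomials (Theorem \ref{t-rational});

\item
we show that for $m=2$ the same seeds can give $2n$ or $6n-8$ negative eigenvalues, depending on the integration constants (Theorem \ref{t-example});

\item
we describe the discrete spectrum of the blowing up solution up to the critical time (Theorem \ref{t-blowup}).
\end{itemize}

\section{The Moutard transformation and its iterations}

\subsection{The transformation}
\label{2-1}

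Let $\omega=(\omega_1,\dots,\omega_{2m})^T$ be a column of linearly independent real solutions of $H\psi=0$, the {\sl seeds}. Up to additive constants there is a unique real skew-symmetric matrix $S$ with
\begin{equation}
\label{S}
S_x=\omega\omega_y^T-\omega_y\omega^T,\qquad
S_y=\omega_x\omega^T-\omega\omega_x^T .
\end{equation}
The result of $2m$ successive Moutard transformations is $\widetilde H=-\Delta+\widetilde u$, where \cite{AN}
$$
\widetilde u=u-2\Delta\ell,\qquad \ell=\log|\tau|,\qquad \tau=\Pf S .
$$
We call the transformation {\sl nonsingular} if $\tau$ has no zeros in $\R^2$, and consider only this case. Nothing is assumed about the intermediate steps. A constant linear change $\omega\to A\omega$, $S\to ASA^T$ does not affect $\widetilde u$.

We need the classical formulas in the following form. Put $\eta=S^{-1}\omega$, so that $\eta^T\omega=0$. From (\ref{S}) and $d\ell=\frac12\operatorname{tr}(S^{-1}dS)$ we get successively
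\begin{equation}
\label{ell}
\begin{gathered}
\ell_x=\eta^T\omega_y,\qquad \ell_y=-\eta^T\omega_x,\qquad
S\,d\eta=d\omega-\omega\,d\ell,\\
\Delta\ell+|\nabla\ell|^2=-2\,\omega_x^TS^{-1}\omega_y .
\end{gathered}
\end{equation}
They give $S_x\eta_x+S_y\eta_y=\omega\Delta\ell-\omega_x\ell_x-\omega_y\ell_y$, so the divergence of the third relation is $\widetilde H\eta=0$. The third relation also shows that $(\eta,S^{-1})$ satisfies (\ref{S}). Hence
$$
(u,\omega,S)\longleftrightarrow(\widetilde u,\eta,S^{-1})
$$
is an involution.

If $H\psi=0$, define a column $\sigma$, up to a constant, by
\begin{equation}
\label{sigma}
\sigma_x=\omega\psi_y-\omega_y\psi,\qquad \sigma_y=\omega_x\psi-\omega\psi_x,
\end{equation}
and put
\begin{equation}
\label{psi}
\widetilde\psi=\psi+\eta^T\sigma,\qquad \widetilde\sigma=S^{-1}\sigma .
\end{equation}
By (\ref{ell}), $d\widetilde\psi=d\psi-\psi\,d\ell+\sigma^Td\eta$, and $(\widetilde\psi,\widetilde\sigma)$ satisfies (\ref{sigma}) with $\eta$ in place of $\omega$. The compatibility condition of that system is $\widetilde H\widetilde\psi=0$. The map (\ref{psi}) is a bijection of pairs, with inverse $\psi=\widetilde\psi+\omega^T\widetilde\sigma$, $\sigma=S\widetilde\sigma$.

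\subsection{Growing seeds and fast decaying potentials}
\label{2-2}

From now on $u$ is fast decaying and $\delta\in(0,1)$ is sufficiently small. We use a standard fact on solutions of $H\psi=0$ near infinity.

\smallskip
(A) {\sl If $n\in\Z$ and $\psi=O(r^a)$ with $a<n+1$, then $\psi=h+O(r^{n-\delta})$ and $\nabla\psi=\nabla h+O(r^{n-1-\delta})$. Here $h=\re(bz^n)$ for $n\ne0$ and $h=b_0+b_1\log r$ for $n=0$.}
\smallskip

Indeed, for $c\notin\Z$ the equation $\Delta v=O(r^{c-2})$ has a solution $v=O(r^c)$, given by the logarithmic potential with finitely many terms of the expansion of the kernel removed. One solves $\Delta v=u\psi$, expands the harmonic function $\psi-v$, and repeats this finitely many times. The gradient bound follows from interior estimates. These estimates also give $\psi=o(r^{-1})$ for $\psi\in L_2$. So, by (A), $\ker H$ consists exactly of the solutions that are $O(r^{-2})$.

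We call the seeds {\sl growing} if they are polynomially bounded and no nontrivial linear combination of them is $o(r)$. By (A), in a basis adapted to the orders of growth,
$$
\omega_j=r^{k_j}\chi_j(\theta)+O(r^{k_j-\delta}),
$$
where the $r^{k_j}\chi_j$ are linearly independent homogeneous harmonic polynomials and $k_j\geq1$. For later use we allow one seed to be a constant, with $k_j=0$, when $u=0$. Integrating $rS_r=\omega\omega_\theta^T-\omega_\theta\omega^T$ along rays we obtain
\begin{equation}
\label{Sasym}
S_{ij}=r^{k_i+k_j}\left(\frac{\chi_i\chi_j'-\chi_i'\chi_j}{k_i+k_j}+O(r^{-\delta})\right),\qquad i\neq j.
\end{equation}
It follows that, with $K=\sum k_j$ and $\Wr$ the Wronskian,
\begin{equation}
\label{w}
\tau=r^K\bigl(w(\theta)+O(r^{-\delta})\bigr),\qquad
w=\frac{\Wr(\chi_1,\dots,\chi_{2m})}{\prod_{i<j}(k_i+k_j)} .
\end{equation}
To verify the formula for $w$ it suffices, by multilinearity, to take $\chi_j=e^{\pm ik_j\theta}$. It is then the limit as $t\to0$ of Schur's identity
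$$
\Pf\left(\frac{y_j-y_i}{y_j+y_i}\right)=\prod_{i<j}\frac{y_j-y_i}{y_j+y_i},
$$
in which $y_j=k_j$ for the upper sign and $y_j=t/k_j$ for the lower one. The case $k_j=0$ follows by continuity.

Every degree occurs among the $k_j$ at most twice. We say that the seeds are {\sl paired} if every degree that occurs does so twice. After a linear change this means that
\begin{equation}
\label{paired}
\omega_{2a-1}+i\omega_{2a}=z^{n_a}+O(r^{n_a-\delta}),\qquad 1\le n_1<\dots<n_m .
\end{equation}
The highest frequency in $w$ is the sum of the degrees that occur once, because its coefficient is a nonzero multiple of a Vandermonde determinant. The number of such degrees is even. Hence $w\not\equiv0$, and {\sl $w$ is constant if and only if the seeds are paired}.

Suppose that $\widetilde u$ is fast decaying. As $\rho\to\infty$ we have $\rho^{-K}\tau(\rho z)\to r^Kw$ and $\Delta\log|\tau(\rho z)|\to0$, locally uniformly for $z\neq 0$. So $\log|w|$ is linear on an interval, and the trigonometric polynomial $w$ is constant.

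Conversely, assume (\ref{paired}). Let $R(\theta)$ be the rotation matrix and put
$$
\Gamma=\bigoplus_{a=1}^m r^{-n_a}R(n_a\theta),\qquad d=n_1+\dots+n_m.
$$
By (\ref{Sasym}),
\begin{equation}
\label{model}
\Gamma^T\omega=e+O(r^{-\delta}),\qquad \Gamma^TS\,\Gamma=\Sigma+O(r^{-\delta}),
\end{equation}
where, for vectors $v=(p_1,q_1,\dots,p_m,q_m)^T$,
$$
e^Tv=\sum_a p_a,\qquad
v^T\Sigma v'=\sum_{a,b}\frac{n_b}{n_a+n_b}\,(p_aq_b'-p_a'q_b).
$$
The Cauchy matrix $\bigl(1/(n_a+n_b)\bigr)$ is positive definite, so all leading principal Pfaffians of $\Sigma$ are positive. By (\ref{ell}) and (\ref{model}), $\Delta\ell$ differs by $O(r^{-2-\delta})$ from its value for the homogeneous leading terms, which is $\Delta\log r^{2d}=0$. We have proved

\begin{lemma}
\label{l-paired}
A nonsingular transformation with growing seeds gives a fast decaying potential if and only if the seeds are paired.
\end{lemma}

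\subsection{The Chern number}
\label{2-3}

Assume (\ref{paired}). Extend the trivial bundle $\C\times\R^{2m}$ to a bundle $\mathcal E$ over $S^2=\C\cup\{\infty\}$ by declaring the columns of $\Gamma$ to be a frame near $\infty$. By (\ref{model}), $S$ is a continuous symplectic form on $\mathcal E$. We define
$$
\mu=\langle c_1(\mathcal E,S),[S^2]\rangle .
$$
Concretely, two symplectic frames along a counterclockwise circle differ by a loop in $Sp(2m,\R)$. Its class in $\pi_1=\Z$ is their relative {\sl winding}, normalized so that $\bigoplus R(j_a\theta)$ has class $\sum j_a$. Then $\mu$ is the winding of a frame that extends over $\infty$ relative to one that extends over $\C$. It is also the Chern number of any complex structure $I$ on $\mathcal E$ tamed by $S$, i.e., with $v^TSIv>0$ for $v\ne0$.

Let $\tau_k=\Pf(S_{ij})_{i,j\le2k}$. In a region where all $\tau_k>0$, which includes a neighbourhood of infinity, the symplectic Gram--Schmidt process turns the standard basis into a block triangular symplectic frame $G$ with positive scalar diagonal blocks. Applied to the columns of $\Gamma$, the same process gives the frame
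\begin{equation}
\label{frame}
G\cdot\bigoplus_a R(n_a\theta),
\end{equation}
which extends over $\infty$. Therefore
\begin{equation}
\label{mud}
\mu=d\quad\mbox{if none of $\tau_1,\dots,\tau_m$ has a zero in $\R^2$.}
\end{equation}
In particular, $\mu=n_1$ for $m=1$.

{\sc Remark.} The situation (\ref{mud}) can be reached for any paired seeds. Indeed, $\tau_k>0$ near infinity, and adding $C_k$ to $S_{2k-1,2k}$ adds $C_k\tau_{k-1}$ to $\tau_k$ (here $\tau_0=1$). It remains to choose $C_1,\dots,C_m$ large, one after another.

\section{A counting method}

In this section the transformation is nonsingular and the seeds satisfy (\ref{paired}).

\subsection{The basic identity}

Put $Q(\psi)=\int(|\nabla\psi|^2+u\psi^2)$, and let $\widetilde Q$ be the same form for $\widetilde u$. By the variational principle, $N(u)$ is the largest dimension of a subspace of $C_c^\infty$ on which $Q$ is negative definite. In place of an intertwining relation we use an identity between $Q$ and $\widetilde Q$.

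For $a,b\in\R^{2m}$ and a real function $\phi$ put
$$
B(a,b)=(\omega^Ta)^2+(\omega^Tb)^2+2a^TSb,
$$
$$
a_\phi=\eta_y\phi-\eta\phi_y,\qquad b_\phi=\eta\phi_x-\eta_x\phi .
$$
Let $\phi$ and $f:\R^2\to\R^{2m}$ be smooth and compactly supported. We compute three terms.

a) Using $u\omega=\Delta\omega$ and (\ref{S}) and integrating by parts, we get
$$
Q(\omega^Tf)=\int\Bigl((\omega^Tf_x)^2+(\omega^Tf_y)^2+f_y^TS_xf-f_x^TS_yf\Bigr)=\int B(f_x,f_y).
$$

b) In the same way the mixed term of $Q(\phi+\omega^Tf)$ equals
$$
2\int\Bigl(f_x^T(\omega\phi_x-\omega_x\phi)+f_y^T(\omega\phi_y-\omega_y\phi)\Bigr).
$$
By (\ref{ell}) we have $\omega^Ta_\phi=-\phi\ell_x$, $\omega^Tb_\phi=-\phi\ell_y$ and
$$
\omega\omega^Ta_\phi+Sb_\phi=\omega\phi_x-\omega_x\phi,\qquad
\omega\omega^Tb_\phi-Sa_\phi=\omega\phi_y-\omega_y\phi .
$$
So this is also the mixed term of $\int B(f_x+a_\phi,f_y+b_\phi)$.

c) These relations and the last formula in (\ref{ell}) give
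$$
B(a_\phi,b_\phi)=\phi^2\Delta\ell-2\phi\,\nabla\phi\cdot\nabla\ell .
$$
Its integral is $2\int\phi^2\Delta\ell=Q(\phi)-\widetilde Q(\phi)$.

Summing up, we obtain

\begin{lemma}
For smooth compactly supported $\phi$ and $f$,
\begin{equation}
\label{identity}
Q(\phi+\omega^Tf)=\widetilde Q(\phi)+\int B(f_x+a_\phi,\;f_y+b_\phi)\,dx\,dy .
\end{equation}
\end{lemma}

By the involution of \ref{2-1}, the same holds with $Q$ and $\widetilde Q$ exchanged and with $(\eta,S^{-1})$ in place of $(\omega,S)$. We denote the corresponding form by $\widetilde B$.

\subsection{Complex structures on which $B$ is negative}

For $\xi=a+ib$ we have $B(a,b)=\xi^*M\xi$ and $\widetilde B(a,b)=\xi^*\widetilde M\xi$, where
$$
M=\omega\omega^T-iS,\qquad \widetilde M=\eta\eta^T-iS^{-1},\qquad M\widetilde M=-1 .
$$
Since $\omega^TS^{-1}\omega=0$, the determinant of $t\omega\omega^T-iS$ does not depend on $t$. Thus $M$ has signature $(m,m)$.

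Let $V\subset\C^{2m}$ be an $m$-dimensional subspace on which $M$ is negative definite. It contains no nonzero real vectors, so $V=\{v+iJv:v\in\R^{2m}\}$ with $J^2=-1$. Such subspaces correspond exactly to the complex structures $J$ with
\begin{equation}
\label{adm}
B(v,Jv)<0\quad\mbox{for all } v\ne0 .
\end{equation}
We note three consequences.

1) The set of these $J$ is contractible, since the maximal negative subspaces are the graphs of strict contractions from a fixed one to its $M$-orthogonal complement.

2) The structure $-J$ is tamed by $S$.

3) The structure $J^T$ satisfies (\ref{adm}) for $\widetilde B$. Indeed, $\{v+iJ^Tv\}$ is the usual orthogonal complement of $V$. It equals $MV_+$, where $V_+$ is the $M$-orthogonal complement of $V$, and $(M\xi)^*\widetilde M(M\xi)=-\xi^*M\xi<0$ for $0\ne\xi\in V_+$.

Near infinity we choose $J$ explicitly:
$$
J=\Gamma J_\infty\Gamma^{-1},\qquad
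J_\infty=\bigoplus_a\begin{pmatrix}0&c_a\\-1/c_a&0\end{pmatrix},\qquad c_a=\frac{n_a}{n_a+1}.
$$
By (\ref{model}), as $r\to\infty$ the form $B(\Gamma v,\Gamma J_\infty v)$ tends to
$$
(e^Tv)^2+(e^TJ_\infty v)^2+2v^T\Sigma J_\infty v
=-2\sum_{a,b}\frac{p_ap_b+c_aq_a\,c_bq_b}{n_a+n_b},
$$
which is negative definite. So (\ref{adm}) holds for large $r$. By 1), $J$ extends to a smooth field on the whole plane satisfying (\ref{adm}). We fix such a field.

\subsection{The Riemann--Roch theorem and the negative spectrum}

We use the Riemann--Roch theorem with punctures (\cite{Schwarz}; see \cite[Lectures 4 and 5]{Wendl}) in the following special case. Let $\mathbf D$ be a real-linear Cauchy--Riemann operator on a complex bundle of rank $m$ over $\C$. Suppose that for large $s=\log r$, in some complex frame, it has the form $\partial_s+i\partial_\theta+A$, where $A$ is a direct sum of $m$ constant real symmetric $2\times2$ matrices with negative determinants. The asymptotic operator is then nondegenerate, with Conley--Zehnder index zero. The theorem states that $\mathbf D:H^1\to L_2$, with the cylindrical norms in this frame on the end, is Fredholm of real index
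$$
m+2c,
$$
where $c$ is the winding of this frame relative to one that extends over $\C$.

Take the operator $\mathbf Df=f_x+Jf_y$ on $(\R^{2m},J)$, regarded as usual as taking values in $(0,1)$-forms. On the end we substitute $f=\Gamma g$ and find
$$
\Gamma^{-1}(f_s+Jf_\theta)=g_s+J_\infty g_\theta+\bigoplus_a\diag(-c_a,1)\,g .
$$
A constant diagonal change of frame makes $J_\infty$ standard and preserves the last term. By 2) we have $c=-\mu$. So $\mathbf D$ has index $m-2\mu$ on
$$
X=\{f\in H^1_{\rm loc}:\ \Gamma^{-1}f\in H^1\mbox{ on the cylindrical end}\}.
$$

Both sides of (\ref{identity}) are continuous in $f\in X$. Indeed, the Dirichlet integral and $B(f_x,f_y)\,dx\,dy$ are conformally invariant, while $r^2u$, $\Gamma^TS\Gamma$, $\Gamma^T\omega$ and the $(s,\theta)$-derivatives of $\Gamma^T\omega$ are bounded. Since $C_c^\infty$ is dense in $X$, (\ref{identity}) holds for all $f\in X$.

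Let $Y\subset C_c^\infty$ be a subspace of dimension $N(\widetilde u)$ on which $\widetilde Q$ is negative definite. Let $Z$ be the space of pairs $(\phi,f)\in Y\oplus X$ with
$$
f_y+b_\phi=J(f_x+a_\phi).
$$
It is the kernel of the operator $(\phi,f)\mapsto\mathbf Df+a_\phi+Jb_\phi$, which has index $N(\widetilde u)+m-2\mu$. So $\dim Z$ is at least this number. By (\ref{identity}) and (\ref{adm}), $Q(\phi+\omega^Tf)\le0$ on $Z$, with equality only if $\phi=0$ and $f$ is constant. The space $X$ contains no nonzero constants. Approximating a basis of $Z$ by compactly supported pairs, we conclude that
\begin{equation}
\label{ineq1}
N(u)\ge N(\widetilde u)+m-2\mu .
\end{equation}

Now we repeat the argument for the inverse transformation, with the structure $J^T$ and the frame $\widetilde\Gamma=(\Gamma^T)^{-1}=\bigoplus r^{n_a}R(n_a\theta)$. The required bounds on $\widetilde u$, $\eta$ and $S^{-1}$ follow from Lemma \ref{l-paired}, (\ref{ell}) and (\ref{model}). On the end the operator is
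$$
g_s+J_\infty^Tg_\theta+\bigoplus_a\diag(-1,c_a)\,g .
$$
The complex bundle and its frame are dual to the previous ones, so $c=\mu$ and the index is $m+2\mu$. This time all constant vectors $f$ lie in the domain. Passing to a complement of this $2m$-dimensional subspace of the kernel, we get
\begin{equation}
\label{ineq2}
N(\widetilde u)\ge N(u)+(m+2\mu)-2m .
\end{equation}

The inequalities (\ref{ineq1}) and (\ref{ineq2}) are opposite. With Lemma \ref{l-paired} and (\ref{mud}) they give our main result.

\begin{theorem}
\label{t-index}
Let fast decaying potentials $u$ and $\widetilde u$ be related by a nonsingular $2m$-fold Moutard transformation with growing seeds. Then the seeds are paired, with degrees $n_1<\dots<n_m$, and
$$
N(\widetilde u)=N(u)+2\mu-m .
$$
If $\tau_1,\dots,\tau_{m-1}$ have no zeros either, then $N(\widetilde u)=N(u)+\sum_a(2n_a-1)$. In particular, every nonsingular double transformation with paired seeds of degree $n$ adds exactly $2n-1$ negative eigenvalues.
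\end{theorem}

{\sc Remark.} Auxiliary components, an indefinite form and the Riemann--Roch theorem also appear in \cite{CHX}. There they come from the extended frame of a harmonic map, a structure that is absent for a general $u$.

\subsection{The zero energy level}

For an integer $k\ge0$ let $\mathcal B_k(u)$ be the space of solutions of $H\psi=0$ that are $O(r^{-k})$. By (\ref{model}), the map (\ref{psi}) identifies the pairs with $\psi,\ \Gamma^T\sigma=O(r^{-k})$ and the pairs with $\widetilde\psi,\ \Gamma^{-1}\widetilde\sigma=O(r^{-k})$. We count the admissible integration constants on both sides. Write $\sigma_{(a)}=\sigma_{2a-1}+i\sigma_{2a}$.

If $\widetilde\psi\in\mathcal B_k(\widetilde u)$, then $\nabla\widetilde\sigma_{(a)}=O(r^{-n_a-k-1})$. Exactly one choice of the constant gives $\widetilde\sigma_{(a)}=O(r^{-n_a-k})$. So the second space of pairs is isomorphic to $\mathcal B_k(\widetilde u)$.

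If $\psi\in\mathcal B_k(u)$, then $\nabla\sigma_{(a)}=O(r^{n_a-k-1})$. The bound $\sigma_{(a)}=O(r^{n_a-k})$ holds for exactly one constant if $n_a<k$, and for all constants if $n_a>k$. If $n_a=k$, then $\psi=\re(bz^{-k})+O(r^{-k-\delta})$ by (A), and the mean of $\partial_\theta\sigma_{(a)}$ over a large circle is $kb+O(r^{-\delta})$. This mean vanishes, so $b=0$. Then $\nabla\sigma_{(a)}=O(r^{-1-\delta})$, and again all constants are admissible. Since $\ker H=\mathcal B_2(u)$, we obtain

\begin{theorem}
\label{t-kernel}
Under the assumptions of Theorem \ref{t-index}, for all $k\geq0$,
$$
\dim\mathcal B_k(\widetilde u)=\dim\mathcal B_k(u)+2\,\#\{a:n_a\ge k\}.
$$
Thus the space of bounded solutions gains $2m$ dimensions. The $L_2$-kernel gains $2m$ dimensions if $n_1\ge2$, and $2m-2$ if $n_1=1$.
\end{theorem}

\section{Results for soliton potentials}

\subsection{The potentials generated by harmonic polynomials}

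Let $u=0$, let the seeds be harmonic polynomials, and let $\tau$ have no real zeros. No decay of $\widetilde u$ is assumed.

It is no restriction to consider an even number of independent seeds. A chain of odd length can be preceded by the transformation with seed $1$, which preserves $u=0$ and replaces harmonic functions by their conjugates. If the seeds are dependent, we may take $\omega_{2m}=0$. The last column of $S$ is then constant, and $\tau$ is a multiple of a Pfaffian for $2m-2$ seeds.

By (\ref{w}), the polynomial $\tau$ has degree $K$ and leading form $r^Kw(\theta)$. We prove in two steps that $w$ is constant.

{\bf 1.} {\sl The function $w$ has no zeros.} Suppose that it has one. After a rotation the coefficient of $y^K$ in $\tau$ is nonzero. For large $x$ we then have $\tau={\rm const}\cdot\prod_l(y-y_l(x))$, where the $y_l$ are nonreal and are given by convergent Puiseux series. They satisfy $y_l(x)/x\to a_l$ and $y_l'(x)\to a_l$, and some $a_l$ is real.

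Take a sequence $x_j\to+\infty$ along which the same root, say $y_1$, has the smallest value $\varepsilon_j$ of $|\im y_l(x_j)|$. Then $0<\varepsilon_j=o(x_j)$ and $a_1$ is real. We may assume that the limits
$$
b_l=\lim_j\frac{y_l(x_j)-\re y_1(x_j)}{\varepsilon_j}\in\C\cup\{\infty\}
$$
exist. We have $b_1=\pm i$, and if $b_l$ is finite then $|\im b_l|\ge1$ and $a_l=a_1$. Therefore
$$
\frac{\tau(x_j+\varepsilon_jX,\ \re y_1(x_j)+\varepsilon_jY)}{\tau(x_j,\ \re y_1(x_j))}
\longrightarrow\prod_{b_l\ne\infty}\Bigl(1-\frac{Y-a_1X}{b_l}\Bigr)
$$
pointwise, and hence coefficientwise. After a rotation of the $(X,Y)$-plane the limit is a nonconstant real polynomial $\Theta(Y)$ without real zeros. The rescaled potentials converge to $v=-2(\log\Theta)''$.

This potential is smooth, nonzero and $O(Y^{-2})$, and $\int v\,dY=0$. So $-\partial_Y^2+v$ has a negative eigenvalue $-b^2$. Indeed, its form tends to zero on the cutoffs $\chi(Y/L)$ as $L\to\infty$. If the form were nonnegative, the Cauchy--Schwarz inequality would give $\int v\phi=0$ for all test functions $\phi$.

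Now apply (\ref{psi}) to the harmonic function $\psi=e^{\kappa(X+iY)}$, $\kappa\in\C\setminus\{0\}$. For a seed $p(z)+\overline{p(z)}$ and $\psi={\rm const}\cdot e^{kz}$, the system (\ref{sigma}) is solved by $i\psi(\bar p+q)$, where the polynomial $q$ is defined by $(k+\partial_z)q=(k-\partial_z)p$. Hence $\widetilde\psi=\psi P_j/\tau$, where the $P_j$ are polynomials of degree bounded in $j$. They are nonzero: if $\widetilde\psi=0$, then $\widetilde\sigma$ is constant and $\psi=\omega^T\widetilde\sigma$ is a polynomial.

Normalize $P_j(X,Y)$ and pass to a convergent subsequence. We get a nonzero solution $e^{\kappa(X+iY)}P(X,Y)/\Theta(Y)$ of the equation with potential $v$. The coefficient of the highest power of $X$ gives a solution of $-\phi''+v\phi=\kappa^2\phi$ equal to $e^{i\kappa Y}$ times a nonzero rational function. For $\kappa=\pm ib$ these are two independent solutions, and no nontrivial combination of them is in $L_2(\R)$. This contradicts the choice of $b$.

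{\bf 2.} {\sl The function $w$ is constant.} By the first step, $v=-2(\log|w|)''$ is a smooth potential on the circle. By Crum's formula \cite{Crum}, for every $b>0$ the equation $-\phi''+v\phi=-b^2\phi$ has the solutions
$$
\Wr(\chi_1,\dots,\chi_{2m},e^{\pm b\theta})/\Wr(\chi_1,\dots,\chi_{2m}).
$$
They equal $e^{\pm b\theta}$ times nonzero periodic functions, so the periodic operator $-\partial_\theta^2+v$ has no negative eigenvalues. Since $\int v\,d\theta=0$, the constant function minimizes its form. Hence $v=0$ and $w$ is constant.

Combining this with \ref{2-2}, the Remark in \ref{2-3} and Theorems \ref{t-index} and \ref{t-kernel}, we get

\begin{theorem}
\label{t-rational}
A set of $2m$ independent harmonic polynomials gives a nonsingular transformation of $u=0$ for some integration constants if and only if it is paired, with degrees $1\le n_1<\dots<n_m$. For every nonsingular choice of the constants, $\widetilde u=O(r^{-3})$ and
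$$
N(\widetilde u)=2\mu-m,\qquad \dim\mathcal B_0(\widetilde u)=2m+1,\qquad
\dim\ker\widetilde H=2\,\#\{a:n_a\ge2\}.
$$
\end{theorem}

\begin{corollary}
\label{cor}
Every nonsingular double Moutard transform of $u=0$ by two independent harmonic polynomials of maximal degree $n\ge2$ has exactly $2n-1$ negative eigenvalues and a two-dimensional kernel.
\end{corollary}

The stationary potentials of \cite{AT} are Examples 1 and 2 of \cite{TT2}, with $n=2$ and $n=3$. There are no positive eigenvalues by Kato's theorem \cite{Kato}. So Corollary \ref{cor} contains the counts asserted in both Numerical Conclusions of \cite{AT}.

\subsection{Dependence on the integration constants}

We show that $\mu$ is not determined by the seeds. Let $n\ge3$ and
$$
k=n-1,\qquad \alpha=\frac{n-2}{n},\qquad \beta=\frac{n-1}{n+1},\qquad \gamma=\frac1{2n-1}=\frac{\beta-\alpha}{1-\alpha\beta}.
$$
Take the seeds of degrees $(1,n)$ given by
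\begin{equation}
\label{seeds}
\omega_1+i\omega_2=z,\qquad \omega_3+i\omega_4=\zeta=h+\bar z^k,\qquad h=\alpha z^n .
\end{equation}
Extend $S_{ij}=S(\omega_i,\omega_j)$ complex bilinearly. Then (\ref{S}) reads $\partial_zS(f,g)=i(fg_z-f_zg)$, $\partial_{\bar z}S(f,g)=-i(fg_{\bar z}-f_{\bar z}g)$. It has the solution
$$
2S_{12}=r^2-1,\qquad 2S_{34}=|h|^2-r^{2k}+2\gamma\re(hz^k)-C,
$$
$$
S(z,\zeta)=iz(\beta h-\bar z^k),\qquad S(z,\bar\zeta)=iz(\alpha z^k-\bar h).
$$
Since $4\tau=4S_{12}S_{34}+|S(z,\zeta)|^2-|S(z,\bar\zeta)|^2$, we find, with $q=\alpha\beta r^2-1$,
\begin{equation}
\label{tau4}
4\tau=(\beta^2r^2-1)|h|^2+2\gamma q\re(hz^k)+(1-\alpha^2r^2)r^{2k}+C(1-r^2).
\end{equation}
Substituting $h=\alpha z^n$ we get $4\tau=r^{2k}F+C(1-r^2)$, where
$$
F=q^2+2\alpha\gamma\,qr\cos(2n-1)\theta+2\alpha(\beta-\alpha)r^2 .
$$
Because $\alpha\gamma^2<\frac4{n(n+1)}=2(\beta-\alpha)$, we have $\inf F>0$. So $\tau>0$ everywhere for small $C>0$, although $\tau_1=S_{12}$ vanishes on the unit circle.

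Fix $\rho\in(1,1/\beta)$. The frame $G$ of \ref{2-3} is defined for $r\ge\rho$. By (\ref{frame}), $\mu=1+n+\nu$, where $\nu$ is the winding of $G$ on the circle $r=\rho$ relative to a symplectic frame $\Psi$ on the disc $r\le\rho$.

In this disc replace $h$ by $\lambda h$, $0\le\lambda\le1$. The expression (\ref{tau4}) is concave in $\lambda$, and for small $C>0$ it is positive at $\lambda=0$ and $\lambda=1$. Hence $\nu$ can be computed for $h=0$. In that case
$$
S(e^{i\theta}z)=T_\theta S(z)T_\theta^T,\qquad T_\theta=R(\theta)\oplus R(-k\theta).
$$
The winding of $T_\theta\Psi(r)$ relative to $\Psi(re^{i\theta})$ does not depend on $r\in[0,\rho]$. At $r=\rho$ it equals $(1-k)+\nu$. At $r=0$ the matrix $S$ is block diagonal with $S_{12},S_{34}<0$, so it equals $k-1$. Thus $\nu=2(k-1)$ and $\mu=3n-3$. For the constants in the Remark of \ref{2-3} we have $\mu=n+1$ instead. This proves

\begin{theorem}
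\label{t-example}
For every $n\ge3$ the seeds (\ref{seeds}) generate, for different integration constants, smooth fast decaying rational potentials with $2n$ and with $6n-8$ negative eigenvalues. Both have a two-dimensional kernel.
\end{theorem}

\subsection{The spectrum at the blowup of the Novikov--Veselov equation}

The solution found in \cite{TT2} corresponds to $H_t=-\Delta+u_t$ with
$$
u_t=-2\Delta\log\Phi,\qquad \Phi=3(x^2+y^2)^2+4(x^3+y^3)+30-12t .
$$
Here $\Phi=6S_{12}$ for the seeds $\omega_1=x^2-y^2+x-y$ and $\omega_2=2xy$. Put $t_*=\frac{29}{12}$ and $\varepsilon^2=2(t_*-t)$. Then $\Phi=\Phi_*+6\varepsilon^2$, where
$$
\Phi_*=3r^4+4(x^3+y^3)+1\ge(r-1)^2(3r^2+2r+1)
$$
vanishes only at $z_1=-1$ and $z_2=-i$. By Corollary \ref{cor}, for every $t<t_*$ the kernel is two-dimensional and there are exactly three negative eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$.

{\bf 1.} With $\rho=|z-z_j|$ we have $\Phi_*=6\rho^2+O(\rho^3)$. Hence near $z_j$
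$$
u_t=-\frac{8\varepsilon^2}{(\varepsilon^2+\rho^2)^2}+O\Bigl(\frac1{\varepsilon+\rho}\Bigr),
$$
and elsewhere $u_t$ stays bounded. By Theorem \ref{t-index} with $m=n_1=1$, the operator $-\Delta-8(1+r^2)^{-2}$ has a single negative eigenvalue $-e_0$. Localization by a fixed partition of unity gives $\lambda_1\ge-e_0\varepsilon^{-2}-O(\varepsilon^{-1})$. The two rescaled ground states, cut off to disjoint discs around $z_1$ and $z_2$, give $\lambda_2\le-e_0\varepsilon^{-2}+O(\varepsilon^{-1})$.

{\bf 2.} Let $u_*=-2\Delta\log\Phi_*$ outside $z_1,z_2$. It is $O(1/\rho)$ at these points, so $H_*=-\Delta+u_*$ is defined by its form on $H^1$ and has essential spectrum $[0,\infty)$. By Green's formula, $\int u_*=-16\pi+2\cdot8\pi=0$. Also $u_*\not\equiv0$, since $(x^3+y^3)/r^4$ is not harmonic. The cutoff argument of 4.1, now with logarithmic cutoffs, shows that $H_*$ has a negative eigenvalue.

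Apply (\ref{psi}) to $\psi=1$, with $\sigma(z_j)=0$. We obtain the solutions
$$
\psi_{j,t}=1+\frac{6(\omega_1\sigma_2-\omega_2\sigma_1)}{\Phi}
$$
of $H_t\psi=0$. The numerator is a polynomial of the form $-12\rho^2+O(\rho^3)$, independent of $t$. So near $z_j$ these solutions converge boundedly to a Lipschitz function $\psi_{j,*}$ with $\psi_{j,*}(z_j)=-1$. Let $\vartheta_j$ be a cutoff with small support, equal to $1$ near $z_j$. Let $\mathcal D$ be spanned by $C_c^\infty(\R^2\setminus\{z_1,z_2\})$ and the two functions $\vartheta_j\psi_{j,*}$. Then $\mathcal D$ lies in the domain of $H_*$. Replacing $\psi_{j,*}$ by $\psi_{j,t}$, for every $\phi\in\mathcal D$ we get functions $\phi_t$ with
\begin{equation}
\label{graph}
\phi_t\to\phi,\qquad H_t\phi_t\to H_*\phi\quad\mbox{in }L_2 .
\end{equation}

We claim that $\mathcal D$ is a core for $H_*$. Take $b$ with $H_*+b\geq1$, and let $g\in L_2$ be orthogonal to $(H_*+b)\mathcal D$. Outside $z_1,z_2$ the function $g$ solves $(-\Delta+u_*+b)g=0$, and $g=o(1/\rho)$ by interior estimates. The inversion centred at $z_j$ turns this into an equation with potential $O(r^{-3})$. So (A) gives $g=b_0+b_1\log\rho+O(\rho^\delta)$, with the corresponding gradient bound. Green's formula for $g$ and $\vartheta_j\psi_{j,*}$ gives $b_1=0$. Hence $g\in H^1$ and $(H_*+b)g=0$, so $g=0$. This proves the claim.

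Every point $\lambda$ of the spectrum of $H_*$ therefore has approximate eigenfunctions in $\mathcal D$. By (\ref{graph}), its distance to the spectrum of $H_t$ tends to zero. If $\lambda<0$, this forces $\lambda_3(t)\to\lambda$, because $\lambda_1,\lambda_2\to-\infty$ and there are no other negative eigenvalues. In particular, such a $\lambda$ is unique. We have established

\begin{theorem}
\label{t-blowup}
For all $t<t_*$ the operator $H_t$ has exactly three negative eigenvalues and a two-dimensional kernel. As $t\to t_*$,
$$
\lambda_j(t)=-\frac{e_0}{2(t_*-t)}+O\bigl((t_*-t)^{-1/2}\bigr),\quad j=1,2,\qquad
\lambda_3(t)\to\lambda_* ,
$$
where $-e_0$ and $\lambda_*$ are the only negative eigenvalues of $-\Delta-8(1+r^2)^{-2}$ and of $H_*$, respectively.
\end{theorem}

\section{Final remarks}

\begin{enumerate}
\item
Theorem \ref{t-blowup} proves that the NV flow does not preserve the negative eigenvalues, as observed numerically in \cite{AT}. It also confirms that the departure of the zero eigenvalues from zero, seen there for $t>2.2$, is an error of the approximation.

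\item
A single transformation with a growing seed is singular, since by (A) the seed changes sign. We therefore read the conjecture of \cite{AT} as a statement on nonsingular compositions. Theorems \ref{t-index} and \ref{t-kernel} prove it in this form for growing seeds, and hence for the inverse transformations:

{\sl if the potentials are fast decaying and the new solutions $\eta_j$ are square integrable, then the kernel gains one dimension per step, whereas two steps can add any positive odd number of negative eigenvalues.}

Other compositions, whose seeds include bounded or logarithmically growing solutions, are not treated here for $u\ne0$.

\item
As a real bundle, $\mathcal E$ depends only on the degrees, so $\mu\equiv d\pmod2$. Thus $N(\widetilde u)-N(u)\equiv\sum_a(2n_a-1)\pmod4$ for all nonsingular choices of the constants. We do not know which values in this residue class occur for given degrees.
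\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AT} A.N. Adilkhanov, I.A. Taimanov, On numerical study of the discrete spectrum of a two-dimensional Schr\"odinger operator with soliton potential, arXiv:1507.03971.

\bibitem{Adler} V.E. Adler, A modification of Crum's method, Theoret. and Math. Phys. {\bf 101} (1994), 1381--1386.

\bibitem{AN} C. Athorne, J.J.C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems {\bf 7} (1991), 809--826.

\bibitem{CHX} Q. Chen, S. Huang, X. Xu, Index, nullity and period forms for harmonic maps of finite uniton number into compact symmetric spaces, arXiv:2612.43556.

\bibitem{CLZ} Z. Chen, C.-G. Long, S. Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains, arXiv:2611.39408.

\bibitem{Crum} M.M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. Oxford (2) {\bf 6} (1955), 121--127.

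\bibitem{EK} N. Ejiri, M. Kotani, Index and flat ends of minimal surfaces, Tokyo J. Math. {\bf 16} (1993), 37--48.

\bibitem{Kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. {\bf 12} (1959), 403--425.

\bibitem{Krein} M.G. Krein, On a continual analogue of a Christoffel formula from the theory of orthogonal polynomials, Dokl. Akad. Nauk SSSR {\bf 113} (1957), 970--973.

\bibitem{MR} S. Montiel, A. Ros, Schr\"odinger operators associated to a holomorphic map, Lecture Notes in Math. {\bf 1481}, Springer, 1991, 147--174.

\bibitem{Schwarz} M. Schwarz, Cohomology operations from $S^1$-cobordisms in Floer homology, Ph.D. thesis, ETH Z\"urich, 1995.

\bibitem{TT1} I.A. Taimanov, S.P. Tsarev, Two-dimensional Schr\"odinger operators with fast decaying potential and multidimensional $L_2$-kernel, Russian Math. Surveys {\bf 62} (2007), 631--633.

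\bibitem{TT2} I.A. Taimanov, S.P. Tsarev, Two-dimensional rational solitons and their blowup via the Moutard transformation, Theoret. and Math. Phys. {\bf 157} (2008), 1525--1541.

\bibitem{Wendl} C. Wendl, Lectures on symplectic field theory, arXiv:1612.01009.

\end{thebibliography}

\end{document}
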